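\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title[Flatness of stable Alt--Phillips cones]{A short proof of the flatness of stable Alt--Phillips cones in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^2}
\newcommand{\Dop}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We give a short proof of Fern\'andez-Real's theorem that, for $0<\gamma\le 2/3$, classical stable cones of the $\gamma$-Alt--Phillips problem in $\R^3$ are half-space solutions. We test stability with a power of the larger of two quadratic forms in the Hessian. No pinching estimate and no information on the curvature of the free boundary are needed, and the same argument covers the endpoint $\gamma=2/3$ and cones with full support.
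\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

Whether a minimizing free boundary can be singular in a given dimension is decided by the homogeneous solutions of the problem. For the Bernoulli problem \cite{AC}, Caffarelli--Jerison--Kenig \cite{CJK} and Jerison--Savin \cite{JS} used the second variation to exclude singular minimizing cones in dimensions three and four.

Here we consider the energy of Phillips and Alt--Phillips \cite{Ph,AP},
\[
  \mathcal E_\gamma(u,U)=\int_{U\cap\{u>0\}}\bigl(|\nabla u|^2+u^\gamma\bigr)\,dx,
  \qquad u\ge0,\quad 0<\gamma<1 .
\]
Two exponents are attached to it,
\[
  \beta=\frac{2}{2-\gamma},\qquad \alpha=\beta\gamma=\frac{2\gamma}{2-\gamma}.
\]
The first is the homogeneity of blow-ups, and the second is the power of the weight in the stability inequality. Note that $\gamma\le2/3$ means $\alpha\le1$. The purpose of this note is to give a simpler proof of the following result of Fern\'andez-Real \cite[Theorem 1.1]{FR}.

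\begin{thm}\label{thm:main}
Let $0<\gamma\le2/3$, and let $u\not\equiv0$ be a stable classical cone for the $\gamma$-Alt--Phillips problem in $\R^3$, in the sense of Definition~\ref{def:cone}. Then
\[
  u(x)=\beta^{-\beta}(x\cdot e)_+^\beta\qquad\text{for some } e\in\Sn .
\]
\end{thm}

By dimension reduction, it follows that in this range of $\gamma$ minimizers have smooth free boundaries in $\R^3$, and singular sets of Hausdorff dimension at most $n-4$ in $\R^n$, $n\ge4$; see \cite[Corollary 1.2]{FR}.

Before \cite{FR}, Karakhanyan--Sanz-Perela \cite{KS} had derived the stability inequality and applied it to axially symmetric solutions. Restrepo--Ros-Oton \cite{RR} proved that $u^{1/\beta}$ is smooth up to the regular free boundary, and Carducci--Tortone \cite{CT} studied smoothness and stability with a focus on negative exponents. Some restriction on $\gamma$ is necessary, since Savin--Yu \cite{SY} showed that the radial cone is minimizing when $\gamma$ is close to $1$. As in \cite{FR}, we take as known the smoothness theorem of \cite{RR} and the stability inequality of \cite{KS}. The rest of the argument is proved here.

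\subsection{Ideas of the proof}
Write $\beta u^{1/\beta}=r\psi$ in polar coordinates. Stability bounds the top of the spectrum of a Schr\"odinger operator $L+Q$ on $\{\psi>0\}\subset\Sn$ by $(1+\alpha)^2/4\le1$. Following the strategy of Simons \cite{Si} and Jerison--Savin \cite{JS}, one looks for a function $F\ge0$ of the Hessian $A=\nabla^2\psi+\psi I$ with $(L+Q)F\ge F$.

In \cite{FR}, $F$ is a power of the largest eigenvalue of $A$. That it is a subsolution depends on a pinching inequality between the two eigenvalues. The pinching is obtained from a maximum principle for their ratio, which in turn requires a Hopf-type lemma giving strictly positive mean curvature, and the boundary values of $A$. One also has to differentiate the eigenvalue twice, and to use a viscosity argument where it is double.

We avoid these steps by choosing a function that is a subsolution whether or not the pinching holds. Let $\pm\sigma$ be the eigenvalues of the traceless part of $A$, and let $h=\tr A/\gamma$. The smooth functions $\sigma^2$ and $\frac\gamma2h^2$ satisfy differential inequalities whose most singular terms are
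\[
  -\frac\alpha2(h^2-\sigma^2)\frac{|\nabla\psi|^2}{\psi^2}
  \qquad\text{and}\qquad
  +\frac\alpha2(h^2-\sigma^2)\frac{|\nabla\psi|^2}{\psi^2},
\]
respectively. Where $h^2\le\sigma^2$, the first inequality has the right sign by itself. Where $h^2>\sigma^2$, we add the two, and the singular terms cancel. A maximum of subsolutions is a subsolution, so we take
\[
  F=M^{\frac{1}{2(2+\alpha)}},\qquad M=\sigma^2+\frac\gamma2\max\{\sigma^2,h^2\}.
\]

This pair of inequalities and the function $M$ are the new ingredients. The exponent $1/(2+\alpha)$ and the threshold $h=\sigma$ come from \cite{FR}, whose pinching inequality is $h>\sigma$ in our notation. Lemmas~\ref{lem:gradient} and~\ref{lem:hessian} below are spherical forms of \cite[Remark 4.3 and Lemma 5.1]{FR}, and we include their short proofs. We also use two classical devices: a refined Kato inequality in the manner of Schoen--Simon--Yau \cite{SSY}, and Kato's inequality for the positive part \cite{Ka}.

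Section~\ref{sec:preliminaries} contains the definitions and the two quoted results. In Section~\ref{sec:reduction} we pass to the sphere. Section~\ref{sec:identities} establishes the two differential inequalities, and in Section~\ref{sec:test} we combine them and prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

Our notion of solution is that of \cite[Definitions 2.1 and 2.2]{FR}.

\begin{defn}\label{def:cone}
A \emph{classical cone} is a $\beta$-homogeneous function $0\le u\in C(\R^3)$ such that, near each point of $\partial\{u>0\}\setminus\{0\}$, the set $\{u>0\}$ is the subgraph of a smooth function, and
\[
  \Delta u=\frac\gamma2u^{\gamma-1}\quad\text{in }\{u>0\},\qquad
  \frac{|\nabla u|^2}{u^\gamma}=1\quad\text{on }\partial\{u>0\}\setminus\{0\},
\]
the second condition being a limit from within $\{u>0\}$. It is \emph{stable} if, for every $\xi\in C_c^\infty(\R^3\setminus\{0\};\R^3)$, the second variation of $\mathcal E_\gamma$ along $t\mapsto u\circ(\mathrm{Id}+t\xi)$ is nonnegative at $t=0$.
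\end{defn}

From now on $u\not\equiv0$ is a classical cone.

\subsection{Regularity and stability of the transformed solution}
Let $v=\beta u^{1/\beta}$ and $\Omega=\{v>0\}$. The function $v$ is $1$-homogeneous, and $\nabla v=u^{-\gamma/2}\nabla u$ in $\Omega$. Taking the divergence,
\begin{equation}\label{eq:v}
  v\,\Delta v=\frac\alpha2\bigl(1-|\nabla v|^2\bigr)\quad\text{in }\Omega,
  \qquad |\nabla v|=1\quad\text{on }\partial\Omega\setminus\{0\}.
\end{equation}

By \cite[Theorem 1.1]{RR}, if $0\le w\in C^{1,\beta-1}$ solves $\Delta w=w^{\gamma-1}$ in $\{w>0\}$, then $w^{1/\beta}$ is $C^\infty$ up to the free boundary wherever the latter is smooth. This applies to a constant multiple of $u$. Indeed, the boundary condition makes $v$ locally comparable to the distance to $\partial\Omega$, and interior estimates then give $u\in C^{1,\beta-1}_{\rm loc}(\R^3\setminus\{0\})$. Thus we have the following.

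\begin{prop}[{\cite[Theorem 1.1]{RR}}]\label{prop:smooth}
The restriction of $v$ to $\overline\Omega\setminus\{0\}$ is $C^\infty$.
\end{prop}

The stability inequality of \cite{KS} holds for stable solutions that have a smooth free boundary, with $v$ smooth up to it and $\nabla v\neq0$ in $\Omega$. The last condition is automatic for cones, because $x\cdot\nabla v=v$.

\begin{prop}[{\cite[Theorem 4.1]{KS}}]\label{prop:KS}
If $u$ is stable, then
\[
  \frac\alpha2\int_\Omega v^{\alpha-2}\bigl(1-|\nabla v|^2\bigr)\varphi^2\,dx
  \le\int_\Omega v^\alpha|\nabla\varphi|^2\,dx
  \qquad\text{for all }\varphi\in C^1_c(\R^3\setminus\{0\}).
\]
\end{prop}

\subsection{Notation}
Write $v(r\theta)=r\psi(\theta)$ and $\Sigma=\Omega\cap\Sn$. Then $\overline\Sigma$ is a compact surface with smooth boundary, and $\psi\in C^\infty(\overline\Sigma)$. We allow $\Sigma$ to be disconnected, and also to be all of $\Sn$. Derivatives of functions on $\Sigma$ are covariant derivatives for the round metric. We identify $2$-tensors with endomorphisms, and $I$ is the identity. Set
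\[
  A=\nabla^2\psi+\psi I,\qquad T=\tr A,\qquad P=\psi^2+|\nabla\psi|^2,
  \qquad Q=\frac T\psi,\qquad X=\frac{\nabla\psi}{\psi}.
\]
On the unit sphere, $A$ is the tangential part of $D^2v$ (the radial part vanishes by homogeneity), and $P$ is the squared length of the Euclidean gradient of $v$. Hence \eqref{eq:v} becomes
\begin{equation}\label{eq:psi}
  \psi T=\frac\alpha2(1-P)\quad\text{in }\Sigma,\qquad \psi=0,\quad P=1\quad\text{on }\partial\Sigma .
\end{equation}
We split $A$ into its trace and its traceless part, and define
\[
  B=A-\frac T2I,\qquad \sigma=\frac{|B|}{\sqrt2},\qquad h=\frac T\gamma,\qquad E=B+hI .
\]
Both $\sigma^2$ and $h$ are smooth on $\overline\Sigma$. Since $B$ is a traceless symmetric $2\times2$ matrix, and $\beta=1+\frac\alpha2$, $\alpha=\beta\gamma$, we have
\begin{equation}\label{eq:algebra}
  B^2=\sigma^2I,\qquad \alpha A+TI=\alpha E .
\end{equation}

Finally, let $d\mu=\psi^\alpha\,d\theta$, and let $L=\Delta+\alpha\nabla_X$, acting on functions and on tensors. All integrals against $\mu$ are over $\Sigma$ unless a subset is indicated. As $|\nabla\psi|=1$ on $\partial\Sigma$, the function $\psi^{\alpha-1}$ is integrable. Therefore $Q$ and $Lf$ belong to $L^1(\mu)$ for every $f\in C^\infty(\overline\Sigma)$, and
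\begin{equation}\label{eq:parts}
  \int\zeta\,Lf\,d\mu=-\int\nabla f\cdot\nabla\zeta\,d\mu
  \qquad\text{for all }\zeta\in\mathrm{Lip}(\overline\Sigma).
\end{equation}
There is no boundary term, since $\psi^\alpha\zeta\nabla f$ is a continuous $W^{1,1}$ vector field that vanishes on $\partial\Sigma$.

\section{A reduction to the sphere}\label{sec:reduction}

We use stability in the following standard form (cf.\ \cite{CJK,JS,CT,FR}).

\begin{lem}\label{lem:stability}
If $u$ is stable, then
\[
  \int\Bigl(|\nabla f|^2+\frac{(1+\alpha)^2}{4}f^2-Qf^2\Bigr)\,d\mu\ge0
  \qquad\text{for all }f\in\mathrm{Lip}(\overline\Sigma).
\]
\end{lem}

\begin{proof}
Since $Q\in L^1(\mu)$, approximating $f$ uniformly and in $H^1$ reduces us to $f\in C^1(\Sn)$. Let $k=\frac{1+\alpha}2$, and choose $\chi\in C_c^\infty(\R)$ with $\int\chi^2=1$. Apply Proposition~\ref{prop:KS} to $\varphi=r^{-k}\chi(\delta\log r)f(\theta)$, $\delta>0$. With $s=\delta\log r$, we find
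\[
  \int\bigl(Qf^2-|\nabla f|^2\bigr)\,d\mu\le\int_\R(\delta\chi'-k\chi)^2\,ds\int f^2\,d\mu .
\]
Now let $\delta\downarrow0$.
\end{proof}

\section{Identities on the sphere}\label{sec:identities}

Stability plays no role in this section. By the Ricci identities on $\Sn$, the tensor $\nabla_kA_{ij}$ is symmetric in its three indices, and $\nabla_k\nabla_iA_{kj}=\nabla_i\nabla_kA_{kj}+2A_{ij}-T\delta_{ij}$. It follows that
\begin{equation}\label{eq:codazzi}
  \dv A=\nabla T,\qquad \dv B=\tfrac12\nabla T,\qquad \Delta A=\nabla^2T+2B .
\end{equation}
Also $\nabla P=2A\nabla\psi$. Differentiating \eqref{eq:psi} and using \eqref{eq:algebra}, we obtain
\begin{equation}\label{eq:gradT}
  \nabla T=-(\alpha A+TI)X=-\alpha EX .
\end{equation}

We begin with a gradient bound of Modica type \cite{Mo}.

\begin{lem}\label{lem:gradient}
We have $T\ge0$ in $\Sigma$. If $T\equiv0$, then $A\equiv0$ and $P\equiv1$.
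\end{lem}

\begin{proof}
By \eqref{eq:codazzi},
\begin{equation}\label{eq:bochner}
  \tfrac12\Delta P=\dv(A\nabla\psi)=|A|^2-\psi T+\nabla T\cdot\nabla\psi .
\end{equation}
If $T$ is negative somewhere, then by \eqref{eq:psi} the maximum of $P$ exceeds $1$ and is attained in $\Sigma$. At a maximum point $T<0$ and $A\nabla\psi=0$, so $\nabla T=-TX$ by \eqref{eq:gradT}. Then \eqref{eq:bochner} gives $\frac12\Delta P=|A|^2-QP>0$, which is impossible. If $T\equiv0$, then $P\equiv1$ by \eqref{eq:psi}, and $A\equiv0$ by \eqref{eq:bochner}.
\end{proof}

\begin{lem}\label{lem:hessian}
In $\Sigma$,
\begin{align}
  \tfrac12\langle B,LB\rangle&=2\beta\sigma^2-(1+\alpha)Q\sigma^2+\alpha\,BX\cdot EX,\label{eq:LB}\\
  \tfrac\gamma2\,h\,Lh&=\alpha h^2-Q\bigl(\beta\sigma^2+\tfrac\alpha2h^2\bigr)+\alpha\,hX\cdot EX.\label{eq:Lh}
\end{align}
\end{lem}

\begin{proof}
Differentiate $\psi\nabla T+T\nabla\psi=-\alpha A\nabla\psi$. By the symmetry of $\nabla A$,
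\[
  \psi\nabla^2T+\nabla\psi\otimes\nabla T+\nabla T\otimes\nabla\psi+\alpha\nabla_{\nabla\psi}A
  =-(\alpha A+TI)\nabla^2\psi=-\alpha E(A-\psi I).
\]
Divide by $\psi$, and use \eqref{eq:codazzi}, \eqref{eq:gradT} and $2B+\alpha E=2\beta A$. The result is
\begin{equation}\label{eq:LA}
  LA=2\beta A-\frac\alpha\psi EA+\alpha\,(X\otimes EX+EX\otimes X).
\end{equation}
Here $A=B+\frac\gamma2hI$, so that
\[
  EA=\bigl(\sigma^2+\tfrac\gamma2h^2\bigr)I+\bigl(1+\tfrac\gamma2\bigr)hB .
\]
Moreover $\alpha h/\psi=\beta Q$ and $\beta(1+\frac\gamma2)=1+\alpha$. Pairing \eqref{eq:LA} with $\frac12B$ now gives \eqref{eq:LB}, and pairing it with $\frac h2I$ gives \eqref{eq:Lh}.
\end{proof}

For a smooth function $f\ge0$ on $\Sigma$, define
\[
  \Dop f=\frac12Lf-\Bigl(1+\frac1\beta\Bigr)\frac{|\nabla f|^2}{4f}-2\beta(1-Q)f .
\]
At a zero of $f$ the gradient vanishes too, and we set the quotient equal to $0$. The operator $\Dop$ is positively $1$-homogeneous. It is also superadditive,
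\begin{equation}\label{eq:super}
  \Dop(f+g)\ge\Dop f+\Dop g,
\end{equation}
since $\frac{|\nabla f+\nabla g|^2}{f+g}\le\frac{|\nabla f|^2}{f}+\frac{|\nabla g|^2}{g}$ by the Cauchy--Schwarz inequality. The next proposition is the heart of the proof.

\begin{prop}\label{prop:two}
Let $D=h^2-\sigma^2$. Then, in $\Sigma$,
\begin{align}
  \Dop(\sigma^2)&\ge Q\sigma^2-\frac\alpha2D|X|^2,\label{eq:first}\\
  \Dop\bigl(\tfrac\gamma2h^2\bigr)&\ge-Q\sigma^2+\frac\alpha2D|X|^2+\frac\alpha2QD.\label{eq:second}
\end{align}
\end{prop}

\begin{proof}
We first show the refined Kato inequality
\begin{equation}\label{eq:kato}
  \frac12|\nabla B|^2+\frac\alpha2|EX|^2\ge\Bigl(1+\frac1\beta\Bigr)|\nabla\sigma|^2\qquad\text{where }\sigma>0 .
\end{equation}
At such a point, choose an orthonormal basis in which $B=\operatorname{diag}(\sigma,-\sigma)$. Each $\nabla_kB$ is symmetric and traceless, and $\langle B,\nabla_kB\rangle=2\sigma\sigma_k$. Hence, for some $w\in\R^2$,
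\[
  \nabla_kB=\begin{pmatrix}\sigma_k&w_k\\ w_k&-\sigma_k\end{pmatrix},
  \qquad \frac12|\nabla B|^2=|\nabla\sigma|^2+|w|^2 .
\]
By \eqref{eq:codazzi} and \eqref{eq:gradT}, $(\sigma_1+w_2,\,w_1-\sigma_2)=\dv B=-\frac\alpha2EX$. Therefore
\[
  |\nabla\sigma|^2\le\Bigl(|w|+\frac\alpha2|EX|\Bigr)^2
  \le\Bigl(1+\frac\alpha2\Bigr)\Bigl(|w|^2+\frac\alpha2|EX|^2\Bigr),
\]
which is \eqref{eq:kato}, as $1+\frac\alpha2=\beta$.

Now $\frac12L(\sigma^2)=\frac12\langle B,LB\rangle+\frac12|\nabla B|^2$. Using \eqref{eq:LB}, \eqref{eq:kato} and $2\beta-(1+\alpha)=1$, we get
\[
  \Dop(\sigma^2)\ge Q\sigma^2+\alpha\,BX\cdot EX-\frac\alpha2|EX|^2
  =Q\sigma^2+\frac\alpha2\,(B-hI)X\cdot(B+hI)X .
\]
This also holds where $\sigma=0$, because the quotient in $\Dop$ is zero there. Since $B^2=\sigma^2I$, the last product equals $-D|X|^2$, and \eqref{eq:first} follows.

For $f=\frac\gamma2h^2$ we have $\frac12Lf=\frac\gamma2h\,Lh+\frac\gamma2|\nabla h|^2$ and $\frac{|\nabla f|^2}{4f}\le\frac\gamma2|\nabla h|^2$. By \eqref{eq:gradT}, $\nabla h=-\beta EX$. Thus \eqref{eq:Lh} gives
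\begin{align*}
  \Dop f&\ge\frac\gamma2h\,Lh-\frac\alpha2|EX|^2-\alpha(1-Q)h^2\\
  &=Q\Bigl(\frac\alpha2h^2-\beta\sigma^2\Bigr)+\frac\alpha2\,(hI-B)X\cdot(hI+B)X .
\end{align*}
The last product equals $D|X|^2$, and $\frac\alpha2h^2-\beta\sigma^2=\frac\alpha2D-\sigma^2$. This is \eqref{eq:second}.
\end{proof}

\section{The test function}\label{sec:test}

Consider the smooth functions
\[
  M_0=\Bigl(1+\frac\gamma2\Bigr)\sigma^2,\qquad M_1=\sigma^2+\frac\gamma2h^2=M_0+\frac\gamma2D,
\]
and their maximum $M=M_0+\frac\gamma2D_+$, which is Lipschitz on $\overline\Sigma$. From \eqref{eq:first}, and from the sum of \eqref{eq:first} and \eqref{eq:second} together with \eqref{eq:super}, we obtain
\begin{equation}\label{eq:pointwise}
  \Dop M_0\ge R\quad\text{on }\{D\le0\},\qquad \Dop M_1\ge R\quad\text{on }\{D>0\},
\end{equation}
where
\[
  R=\begin{cases}QM_0&\text{on }\{D\le0\},\\[2pt] \frac\alpha2QD&\text{on }\{D>0\}.\end{cases}
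\]
By Lemma~\ref{lem:gradient}, $Q\ge0$ and $R\ge0$. Moreover,
\begin{equation}\label{eq:strict}
  R>0\quad\text{wherever }T>0,
\end{equation}
because at such a point $Q>0$, and $D\le0$ implies $\sigma\ge h>0$.

\begin{prop}\label{prop:test}
Let $p=\frac1{2\beta}=\frac1{2+\alpha}$, $\eps>0$, and $F_\eps=(M+\eps)^{p/2}\in\mathrm{Lip}(\overline\Sigma)$. Then
\begin{equation}\label{eq:test}
  \int\Bigl((2-\alpha)|\nabla F_\eps|^2+F_\eps^2-QF_\eps^2\Bigr)\,d\mu
  +p\int R\,(M+\eps)^{p-1}\,d\mu\le\eps^p\mu(\Sigma).
\end{equation}
\end{prop}

\begin{proof}
Let $\zeta\ge0$ be Lipschitz on $\overline\Sigma$, and let $\eta_\delta=\min\{D_+/\delta,1\}$ for $\delta>0$. Since $\nabla\eta_\delta\cdot\nabla D\ge0$ a.e., \eqref{eq:parts} gives
\[
  \int\zeta\eta_\delta\,LD\,d\mu\le-\int\eta_\delta\nabla D\cdot\nabla\zeta\,d\mu .
\]
As $\delta\downarrow0$, dominated convergence yields Kato's inequality
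\[
  \int_{\{D>0\}}\zeta\,LD\,d\mu\le-\int\nabla D_+\cdot\nabla\zeta\,d\mu .
\]
Multiplying by $\frac\gamma2$ and adding \eqref{eq:parts} for $f=M_0$, we arrive at
\[
  \int_{\{D\le0\}}\zeta\,LM_0\,d\mu+\int_{\{D>0\}}\zeta\,LM_1\,d\mu\le-\int\nabla M\cdot\nabla\zeta\,d\mu .
\]
Almost everywhere, $M$ and $\nabla M$ agree with $M_0$ and $\nabla M_0$ on $\{D\le0\}$, and with $M_1$ and $\nabla M_1$ on $\{D>0\}$. Hence, by \eqref{eq:pointwise},
\[
  \int\zeta\Bigl(\frac{1+2p}{4}\,\frac{|\nabla M|^2}{M+\eps}+\frac1p(1-Q)M+R\Bigr)\,d\mu
  +\frac12\int\nabla M\cdot\nabla\zeta\,d\mu\le0 .
\]

Take $\zeta=p(M+\eps)^{p-1}$. The two gradient terms add up to
\[
  \Bigl(\frac{p(1+2p)}4-\frac{p(1-p)}2\Bigr)(M+\eps)^{p-2}|\nabla M|^2
  =\Bigl(4-\frac1p\Bigr)|\nabla F_\eps|^2=(2-\alpha)|\nabla F_\eps|^2 .
\]
Since $Q\ge0$ and $p<1$, the potential term satisfies
\[
  (1-Q)M(M+\eps)^{p-1}=(1-Q)F_\eps^2-(1-Q)\,\eps(M+\eps)^{p-1}\ge(1-Q)F_\eps^2-\eps^p .
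\]
This proves \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\alpha\le1$, we have $2-\alpha\ge1$ and $1\ge(1+\alpha)^2/4$. So the first integral in \eqref{eq:test} is nonnegative, by Lemma~\ref{lem:stability}. For $0<\eps\le1$ it follows that
\[
  p\,\bigl(1+\max_{\overline\Sigma}M\bigr)^{p-1}\int R\,d\mu\le\eps^p\mu(\Sigma).
\]
Letting $\eps\downarrow0$, we get $R=0$ a.e. By \eqref{eq:strict}, the open set $\{T>0\}$ is empty. Lemma~\ref{lem:gradient} then shows that $D^2v=0$ and $|\nabla v|=1$ in $\Omega$.

Let $V$ be a connected component of $\Omega$. By homogeneity, $v=x\cdot e$ in $V$ for some $e\in\Sn$. Thus $V$ is an open subset of $\{x\cdot e>0\}$. It is also relatively closed in this half-space, by the continuity of $v$, and so it is the whole half-space. A second component would be the opposite half-space. But then $\Omega$ would lie on both sides of its boundary, contrary to Definition~\ref{def:cone}. Hence $v=(x\cdot e)_+$, that is, $u=\beta^{-\beta}(x\cdot e)_+^\beta$.
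\end{proof}

\end{document}
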